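\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\dC}{\mathbb C}
\newcommand{\dR}{\mathbb R}
\newcommand{\dN}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfX}{\mathsf X}
\newcommand{\sfY}{\mathsf Y}
\newcommand{\sfI}{\mathsf I}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
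\renewcommand{\Im}{\operatorname{Im}}

\title{A Weyl law for resonances of Smilansky Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the resonances of the Smilansky Hamiltonian for all sub-critical couplings $\eps\in(0,1)$. Every sheet of the Riemann surface at a finite distance from the physical one carries finitely many resonances. For their number we prove a Weyl law with a power-saving remainder which is uniform in $\eps$. We also find their limiting distribution, both for high-lying sheets and for $\eps\to1-$. On the sheets adjacent to the physical one we obtain the second term of the asymptotics and locate the only point above the bottom of the cut at which new resonances can appear. In the weak coupling regime we classify the resonances uniformly over all the sheets.
\end{abstract}

\maketitle

\section{Introduction}

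The subject of this paper is the self-adjoint operator $\mathsf H_\eps$ in $L^2(\dR^2)$ given formally by
\[
-\partial_x^2+\tfrac12(-\partial_y^2+y^2)+\sqrt2\,\eps y\,\delta(x),\qquad \eps\in(0,1).
\]
It was proposed by Smilansky \cite{Sm04} as a model of irreversibility, and its spectrum was analysed by Solomyak and Naboko \cite{S04,NS06}. The essential spectrum is $[1/2,\infty)$, with thresholds $\nu_n=n+1/2$. The number of eigenvalues is finite and, by \cite{S04}, it behaves like $\frac14(1-\eps^2)^{-1/2}$ as $\eps\to1-$.

Resonances of $\mathsf H_\eps$ were first studied by Exner, Lotoreichik and Tater \cite{ELT16}. They confined the resonances to an unbounded region. For a fixed sheet and a fixed threshold they also decided whether a resonance splits off this threshold as $\eps\to0+$, and computed it up to $\cO(\eps^5)$. Multiplicities and the sheets at infinite distance were left aside. The numerical study \cite{ELT17} revealed two further resonances which emerge from inner points of the cut at larger couplings, and it was conjectured there that many more exist; see also the survey \cite{E20}. We know of no rigorous existence result on non-physical sheets beyond weak coupling.

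Here we treat the whole range $\eps\in(0,1)$. The resonances of \cite{ELT16} turn out to be the only ones as long as $\eps^2N$ is small, where $N$ measures the height of the sheet. For large $\eps^2N$, and for $\eps$ close to $1$, the number of resonances obeys explicit asymptotic laws. The closest counting result we know is that of Christiansen \cite{C04} for potential scattering on cylinders. There the sheet is fixed and the energy grows, whereas in our case each sheet carries finitely many resonances.

The reduction to Jacobi matrices is due to Solomyak \cite{S04}, and we use its version for resonances from \cite{ELT16}. The other tools are classical: the argument principle, the theorems of Jensen and Harnack, and discrete oscillation theory as in \cite{T00}.

\subsection*{Notations}
We put $\dN_0=\{0,1,\dots\}$ and $\dC_-=\{\Im\lm<0\}$. The letters $C,c$ stand for positive absolute constants, and the constants in $\cO(\cdot)$ and $\asymp$ are absolute unless indicated otherwise. For a matrix $\sfY$ we write $\Re\sfY=(\sfY+\sfY^*)/2$ and $\Im\sfY=\Re(-\ii\sfY)$, and $\sfY|_I$ is its restriction to an interval $I$ of indices. The number of negative eigenvalues of a Hermitian $\sfY$ is $\kappa(\sfY)$. By $\sfJ(\{d_n\},\{b_n\})$ we mean the Jacobi matrix with diagonal $d_n$ and with $b_n$ at the positions $(n-1,n)$ and $(n,n-1)$. Throughout,
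\[
a_n:=\tfrac\eps2\sqrt n,\qquad \omega:=(1-\eps^2)^{-1/2},\qquad \gamma=\gamma(\theta):=1-\eps^2\cos^2\theta .
\]

\subsection{Sheets and resonances}
Let $r_n(\lm)=(\nu_n-\lm)^{1/2}$ be the principal branch. For $E\subset\dN_0$ put $\s_n=-1$ if $n\in E$ and $\s_n=1$ otherwise. The \emph{sheet} $Z_E$ is the copy of $\dC\setminus[\nu_0,\infty)$ on which $r_n$ is replaced by $\s_nr_n$, and $Z_\varnothing$ is the physical sheet. We call $n\ge1$ a \emph{jump} if $\s_n\ne\s_{n-1}$. For a finite $E\neq\varnothing$ we set
\[
N:=1+\max E,\qquad \rho:=\text{the number of jumps},\qquad \Lambda:=2+\eps^2N .
\]
Crossing $(\nu_{n-1},\nu_n)$ reverses $\s_0,\dots,\s_{n-1}$. Hence $\rho$ is the least number of crossings leading from $Z_\varnothing$ to $Z_E$. The sheets adjacent to $Z_\varnothing$ correspond to $E_N:=\{0,\dots,N-1\}$.

\begin{prop}[{\cite[Prop.~1.3, Thm.~2.4]{ELT16}}]\label{prop:BS}
For a finite $E$ the diagonal matrix elements of $(\mathsf H_\eps-\lm)^{-1}$ on the vectors $u(x)\chi_n(y)$, where $u\in L^2(\dR)$ and $\chi_n$ is a Hermite function, continue meromorphically to $Z_E$. A point $\lm\in Z_E$ is a resonance, that is, a pole of one of them, if and only if $\sfI+\eps\sfJ_E(\lm)$ has a non-trivial kernel in $\ell^2(\dN_0)$. Here
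\[
\sfJ_E(\lm):=\sfJ\Big(\{0\},\Big\{\tfrac12\big(n/(\s_nr_n\s_{n-1}r_{n-1})\big)^{1/2}\Big\}\Big).
\]
\end{prop}

For an infinite $E$ we take this condition as the definition. In Section~\ref{sec:det} resonances are identified with the zeros of an analytic determinant $D_E$, and their multiplicities are the orders of these zeros. We denote by $\cR_E(\eps)$ the resonances on $Z_E$, repeated according to multiplicity, and by $\cN_E(\eps)$ their number. The set $\cR_E(\eps)$ is symmetric with respect to $\dR$.

\subsection{Main results}
We begin with a sharpened form of \cite[Thm.~1.5]{ELT16}.

\begin{thm}\label{thm:loc}
{\rm(i)} Let $E\ne\varnothing$ be finite and $\eps\in(0,1)$. Then $\cR_E(\eps)$ is finite, its points satisfy $0<\Re\lm\le\nu_N+\eps^2N$ and $|\lm|\le CN$, and
\[
\sum_{\lm\in\cR_E(\eps)}|\Im\lm|\le C\rho N .
\]
{\rm(ii)} There is an absolute $c_0\in(0,\frac12)$ such that the following holds for every $E\subset\dN_0$ and $n\in\dN_0$ with $\eps^2(n+1)\le c_0$. If $n\ge1$ and $\s_{n-1}\ne\s_n=\s_{n+1}$, the strip $n\le\Re\lm\le n+1$ of $Z_E$ contains exactly two resonances. They are simple and conjugate, and with $z_n=n+1+\ii n$ the lower one equals
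\[
\nu_n-\frac{\eps^4}{16}z_n^2-\frac{\sqrt2\,\eps^6}{64}z_n\big[(n+1)(n+2)\s_{n+1}\s_{n+2}-\ii n(n-1)\s_{n-1}\s_{n-2}\big]+\cO\big(\eps^8(n+1)^4\big).
\]
If $n=0$ and $\s_0=\s_1$, the strip contains one simple real resonance, given by the same formula. In all the other cases it contains none.
\end{thm}

Thus for $\eps^2(N+1)\le c_0$ item (ii) lists all the resonances on $Z_E$. Our principal result covers arbitrary couplings. Put $\widehat E:=\bigcup_{n\in E}[n,n+1)$ and define a measure $\mu_E$ on $(0,\infty)$ by
\[
\int\varphi\dd\mu_E:=\frac2\pi\int_0^{\pi/2}\int_{\widehat E\,\triangle\,\gamma^{-1}\widehat E}\varphi(\gamma x)\dd x\dd\theta ,
\]
where $\triangle$ is the symmetric difference.

\begin{thm}\label{thm:weyl}
Let $E\neq\varnothing$ be finite. Then the following claims hold.

{\rm(i)} For all $\eps\in(0,1)$,
\[
\bigg|\,\cN_E(\eps)-\frac2\pi\int_0^{\pi/2}\big|\widehat E\,\triangle\,\gamma(\theta)^{-1}\widehat E\big|\dd\theta\,\bigg|\le C\,\omega\,\rho^4\Lambda^{3/4}\log^3\Lambda .
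\]
{\rm(ii)} If $\eps$ is fixed, $\rho$ stays bounded and $N\to\infty$, then for every continuous $\varphi\colon\dC\to\dC$
\[
\sum_{\lm\in\cR_E(\eps)}\varphi(\lm/N)=\int\varphi(\lm/N)\dd\mu_E(\lm)+o(N).
\]
\end{thm}

If $\widehat E$ is the $N$-fold dilate of a fixed union of intervals, the main term in (i) is a positive multiple of $N$. For $E=E_N$ it equals $(\omega-1)N\ge\omega\eps^2N/2$, so the relative error tends to zero as $\eps^2N\to\infty$, uniformly in $\eps$. In particular, the condition $\eps^2(N+1)\le c_0$ above is optimal up to the constant. In this case the points $z=\lm/N$ fill $(1-\eps^2,1)$ with the density $\frac{2\omega}\pi\arctan\big((\omega^2z-1)/(1-z)\big)^{1/2}$.

The creation of resonances is governed by an explicit function on the cut. For $\nu_{m-1}<\lm\le\nu_m$, $m\ge1$, and $n<m$ put $k_n=(\lm-\nu_n)^{1/2}$ and
\[
p_{n+1}=\s_nk_np_n+a_n^2p_{n-1},\qquad p_0=1,\quad p_{-1}=0 .
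\]
We define the \emph{flux} by
\[
\Phi_E(\lm):=\frac{p_mp_{m-1}}{(a_1\cdots a_{m-1})^2}=\sum_{n<m}\frac{\s_nk_np_n^2}{(a_1\cdots a_n)^2}.
\]
It is continuous on $(\nu_0,\infty)$ and makes sense also for $\eps=1$.

\begin{thm}\label{thm:crit}
Let $E\ne\varnothing$ be finite. Then the following claims hold.

{\rm(i)} The flux has finitely many zeros, and the boundary values of $D_E$ on $(\nu_0,\infty)$ can vanish only at them. Hence, as $\eps$ varies, resonances enter or leave $Z_E$ only at $\nu_0$ or at zeros of $\Phi_E$.

{\rm(ii)} Let $B_E$ be the set on which $\Phi_E<0$ for $\eps=1$. For every continuous $\varphi$,
\[
\lim_{\eps\to1-}\frac1\omega\sum_{\lm\in\cR_E(\eps)}\varphi(\lm)=\frac12\int_0^{1/2}\varphi\dd\lm+\int_{B_E}\varphi\dd\lm .
\]
In particular, $\cN_E(\eps)\sim(\frac14+|B_E|)(1-\eps^2)^{-1/2}$.
\end{thm}

This extends Solomyak's asymptotics to the non-physical sheets. On the adjacent sheets we can say more.

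\begin{thm}\label{thm:adj}
Let $E=E_N$. Then the following claims hold.

{\rm(i)} For every $\eps\in(0,1)$ the flux has exactly one zero $\lm_N^*(\eps)$. It exceeds $\nu_N$, and
\[
\cN_E(\eps)=\omega\lm^*_N(\eps)-N+\cO(\omega+\log\Lambda).
\]
{\rm(ii)} As $\eps^2N\to\infty$ we have $\lm_N^*-N\sim(\frac1{16}\Lambda\log^2\Lambda)^{1/3}$. Hence, uniformly in $\eps$,
\[
\cN_E(\eps)=(\omega-1)N+(1+o(1))\,\omega\big(\tfrac1{16}\Lambda\log^2\Lambda\big)^{1/3}.
\]
{\rm(iii)} For each $N$ there is a sequence $\eps_j\to1-$ such that a simple resonance crosses the cut at $\lm_N^*(\eps_j)$ when $\eps$ passes through $\eps_j$.
\end{thm}

Theorems~\ref{thm:crit} and \ref{thm:adj} confirm the conjecture of \cite{ELT17} and describe the mechanism left open in \cite{ELT16}. Item (ii) gives the exact order of the remainder in the Weyl law for $\rho=1$. We do not know the exact order for $\rho\ge2$, and the power of $\rho$ in Theorem~\ref{thm:weyl} has not been optimised.

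\begin{example}
For $N=1$ we have $p_2=\eps^2/4-k_0k_1$. Thus $\lm_1^*(\eps)=1+\frac14\sqrt{4+\eps^4}$, and $\cN_{\{0\}}(\eps)\sim\frac14(3+\sqrt5)\,\omega$ as $\eps\to1-$. A rough numerical evaluation of the crossing condition from Section~\ref{sec:adj}, which plays no role in the proofs, gives $\eps\approx0.91$ for $N=1$ and $\eps\approx0.84$ for $N=2$. This matches the values $\sqrt2\eps=1.287$ and $1.19$ reported in \cite{ELT17}.
\end{example}

\subsection*{Structure of the paper}
The determinant is introduced in Section~\ref{sec:det}, and Theorem~\ref{thm:loc} is proved in Section~\ref{sec:loc}. In Section~\ref{sec:flux} we estimate the number of zeros of the flux. Section~\ref{sec:count} contains a counting formula, from which Theorems~\ref{thm:weyl} and \ref{thm:crit} follow. Theorem~\ref{thm:adj} is proved in Section~\ref{sec:adj}. An oscillation lemma is deferred to Appendix~\ref{app}.

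\section{A Birman--Schwinger-type determinant}\label{sec:det}

Multiplying $\sfI+\eps\sfJ_E$ on both sides by $\diag((\s_nr_n)^{1/2})$ we get $\sfJ(\{\s_nr_n\},\{a_n\})$, up to immaterial signs of the off-diagonal entries. Since $a_n+a_{n+1}\le\eps\sqrt{\nu_n}$, we have $\|\eps\sfJ_E\|\le\eps$ for $\Re\lm\le0$. So this half-plane is free of resonances on every sheet.

Fix a disc in the $\lm$-plane. The moduli of the off-diagonal entries of $\eps\sfJ_E$ tend to $\eps/2$ uniformly in this disc. Hence $\|\eps\sfJ_E|_{[T,\infty)}\|<1$ there for all large $T$. Eliminating the indices $n>T$ by the Schur complement, we arrive at a matrix $\sfL_E(\lm)$ on $\{0,\dots,T\}$. It coincides with $\sfJ(\{\s_nr_n\},\{a_n\})$ except for the last diagonal entry, which is analytic and zero-free in the disc and real for real $\lm$. We set
\[
D_E(\lm):=\det\sfL_E(\lm).
\]
Its zeros are the resonances, and a change of $T$ multiplies it by a zero-free factor. By the Neumann series, $D_{E\cap[0,n]}\to D_E$ as $n\to\infty$. By Hurwitz's theorem, the resonances on an infinite sheet are therefore the limits of those on its finite truncations.

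Now let $E$ be finite and $T>N$. On the cut we always take boundary values from $\dC_-$, so that $r_n=\ii k_n$ for $\lm\ge\nu_n$. The quadratic form of a Schur complement is a restriction of the form of the full matrix. Hence
\begin{equation}\label{eq:diss}
\Im\sfL_\varnothing\ge\diag(\Im r_n)\ \text{ in }\overline{\dC_-},\qquad
\Re\sfL_\varnothing\ge\diag(\Re r_n-\eps\sqrt{\nu_n})\ \text{ for }\Re\lm\le0 .
\end{equation}

Put $P_n=\det\sfL_E|_{[0,n)}$ and $F_n=\det\sfL_E|_{[n,T]}$. By the three-term recurrences, two consecutive terms of either sequence never vanish together. Moreover, $D_E=P_mF_m-a_m^2P_{m-1}F_{m+1}$. For $\nu_{m-1}\le\lm\le\nu_m$ we have $P_n=\ii^np_n$ for $n\le m$, while $F_m$ and $F_{m+1}$ are real. Thus
\begin{equation}\label{eq:cut}
\ii^{-m}D_E=p_mF_m+\ii a_m^2p_{m-1}F_{m+1}.
\end{equation}
In particular, $D_E\ne0$ wherever $\Phi_E\ne0$.

A tridiagonal determinant depends only on the diagonal and on the products of opposite off-diagonal entries. Therefore
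\[
(-1)^{|E|}D_E=\det(\sfL_\varnothing+\sfX),
\]
where $\sfX$ has the entry $-2a_b$ at the position $(b,b-1)$ for each jump $b$, and zeros elsewhere. Let $\sfP$ be the projection onto the indices $b-1,b$, with $b$ running over the jumps. Then $\sfX=\sfP\sfX\sfP$, $\operatorname{rank}\sfP\le2\rho$ and $\|\sfX\|\le\eps\sqrt N$.

\begin{lem}\label{lem:LA}
Let $\sfP$ be an orthogonal projection of rank at most $2\rho$, let $\sfX=\sfP\sfX\sfP$ with $\|\sfX\|\le\alpha$, and let $\Re\sfY>0$. Then $g=\det(\sfY+\sfX)/\det(\sfY+\alpha\sfP)$ satisfies $|g|\le9^\rho$. If $\Re\sfY\ge4\alpha\sfP$, then $|g|\ge4^{-\rho}$.
\end{lem}

\begin{proof}
If $\sfY'$ is invertible and $\Re\sfY'\ge\beta\sfP$, then $u=\sfY'^{-1}\sfP f$ obeys $\beta\|\sfP u\|^2\le\|f\|\|\sfP u\|$. That is,
\begin{equation}\label{eq:PYP}
\|\sfP\sfY'^{-1}\sfP\|\le1/\beta .
\end{equation}
Now $g=\det\big(\sfI+(\sfX-\alpha\sfP)\sfP(\sfY+\alpha\sfP)^{-1}\sfP\big)$. The operator added to $\sfI$ has rank at most $2\rho$ and norm at most $2$. Under the extra assumption its norm is at most $2/5$.
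\end{proof}

\section{Localization of resonances and the weak coupling regime}\label{sec:loc}

\begin{proof}[Proof of Theorem~\ref{thm:loc}\,{\rm(i)}]
Put $d_E:=(-1)^{|E|}D_E/D_\varnothing=\det(\sfI+\sfX\sfP\sfL_\varnothing^{-1}\sfP)$ and let $\lm\in\overline{\dC_-}$. If $\Im r_0>0$, then $\sfL_\varnothing$ is invertible by \eqref{eq:diss}, because a null vector would have zero first component. By \eqref{eq:diss} and \eqref{eq:PYP}, $\|\sfP\sfL_\varnothing^{-1}\sfP\|\le1/\Im r_N$. As $(\Im r_N)^2\ge\Re\lm-\nu_N$, there are no zeros with $\Re\lm>\nu_N+\eps^2N$.

Using both inequalities in \eqref{eq:diss}, we also find an absolute $C_0$ such that $\|\sfX\sfP\sfL_\varnothing^{-1}\sfP\|\le1/2$ for $|\lm|\ge C_0N$. Consequently,
\begin{equation}\label{eq:far}
|\log d_E(\lm)|\le C\rho\qquad\text{for }|\lm|\ge R:=C_0N .
\end{equation}
The zeros cannot accumulate at the cut, since $D_E$ continues analytically across it (near $\nu_n$, in the variable $r_n$). So their number is finite.

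Finally, apply Lemma~\ref{lem:LA} to $-\ii\sfL_\varnothing$ and $-\ii\sfX$ with $\alpha=\sqrt N$. The resulting $g$ does not depend on $T$, is analytic in $\dC_-$, and has the same zeros $\lm_j$ there as $D_E$. We have $|g|\le9^\rho$, and $|g(\lm_0)|\ge4^{-\rho}$ at $\lm_0=-\ii CN$. Jensen's inequality gives $\sum_j\log\big|(\lm_0-\overline{\lm_j})/(\lm_0-\lm_j)\big|\le\rho\log36$. Each term is at least $c|\Im\lm_j|/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}\,{\rm(ii)}]
Put $\beta=\eps^2(n+1)$. For $j\ne n$ continue $\hat r_j:=\s_jr_j$ analytically from the lower half of the strip to the whole strip. There $|\hat r_j|^2\ge|j-n|/2$. Hence the entries of $\eps\sfJ_E$ outside the $n$-th row and column are $\cO(\beta^{1/2})$. For small $c_0$ we may eliminate all the indices $j\ne n$ by the Neumann series. Up to a zero-free factor, $D_E$ then equals $\zeta-G(\lm)$, where $\zeta=\s_nr_n$ and
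\[
G=\frac{a_{n+1}^2}{\hat r_{n+1}}\Big(1+\frac{a_{n+2}^2}{\hat r_{n+1}\hat r_{n+2}}\Big)+\frac{a_n^2}{\hat r_{n-1}}\Big(1+\frac{a_{n-1}^2}{\hat r_{n-1}\hat r_{n-2}}\Big)+\cO(\beta^3).
\]
Terms with negative indices are absent. Since $G=\cO(\beta)$, every zero has $\zeta=\cO(\beta)$. By Rouch\'e's theorem, $\zeta-G(\nu_n-\zeta^2)$ has exactly one zero in $|\zeta|<1/2$, and it is simple. At this zero $\hat r_{n+j}=\s_{n+j}\sqrt j+\cO(\beta^2)$ and $\hat r_{n-j}=\ii\s_{n-j}\sqrt j+\cO(\beta^2)$ for $j=1,2$. Hence
\[
\zeta=\s_{n+1}a_{n+1}^2\Big(1+\frac{a_{n+2}^2}{\sqrt2}\s_{n+1}\s_{n+2}\Big)-\ii\s_{n-1}a_n^2\Big(1-\frac{a_{n-1}^2}{\sqrt2}\s_{n-1}\s_{n-2}\Big)+\cO(\beta^3).
\]
For $n\ge1$ the zero belongs to the lower half of $Z_E$ exactly when $\s_n\zeta$ lies in the open first quadrant. Both $a_n^2$ and $a_{n+1}^2$ are comparable to $\beta$, so this means $\s_{n-1}\ne\s_n=\s_{n+1}$. For $n=0$ the zero is real by uniqueness, and it belongs to $Z_E$ exactly when $\s_0\zeta>0$. The expansion follows from $\lm=\nu_n-\zeta^2$.
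\end{proof}

\section{Zeros of the flux}\label{sec:flux}

In this section $E\neq\varnothing$ is finite and $\eps\in(0,1]$. The functions $q_n:=\s_0\cdots\s_{n-1}p_n$ satisfy
\begin{equation}\label{eq:q}
q_{j+1}=k_jq_j+\s_j\s_{j-1}a_j^2q_{j-1}.
\end{equation}
We call the cell $\Delta_m=[\nu_{m-1},\nu_m]$ \emph{regular} if $q_mq_{m-1}>0$ on it. On such a cell $\Phi_E$ has the sign $\s_{m-1}$. Let $\fz$ be the total number of zeros of all the $q_n$, $n\ge1$, on the respective intervals $[\nu_{n-1},\nu_{n+1}]$, with multiplicities taken in the variable $k_{n-1}$. Since $q_1=k_0$, we have $\fz\ge1$.

\begin{prop}\label{prop:flux}
We have $\Phi_E>0$ for $\lm>\nu_N+\eps^2N$. There are at most $C\rho^{3/2}(\Lambda\log\Lambda)^{1/2}$ irregular cells, and $\fz\le C\rho^3\Lambda^{3/4}\log^{3/2}\Lambda$.
\end{prop}

The idea is to normalise $q_n$ so that it becomes a bounded analytic function. Extend $k_j$ to $\dC\setminus(-\infty,\nu_j]$ with $\Re k_j>0$. Given $\alpha\ge0$, let $\tilde k_j=k_j+\alpha$ if $j$ or $j+1$ is a jump, and $\tilde k_j=k_j$ otherwise. Define
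\[
h_{j+1}=\tilde k_jh_j+a_j^2h_{j-1},\quad h_0=1,\quad h_{-1}=0,\qquad g_j:=q_j/h_j,\qquad K_j:=h_{j+1}/h_j .
\]
By induction, $\Re K_j\ge\Re k_j$.

\begin{lem}\label{lem:min}
Let $n\ge1$, let $\alpha\ge\max\{1,\eps\sqrt b\}$ for all jumps $b<n$, and let $1\le\tau\le\alpha^2$. Then $|g_n|\le9^\rho$ in $\dC\setminus(-\infty,\nu_{n-1}]$, and $g_n$ has at most $C\rho\alpha\tau^{-1/2}$ zeros with $\Re\lm\ge\nu_{n-1}+\tau/2$. If a real $\lm\ge\nu_{n-1}+\tau$ is at distance at least $\delta\in(0,\frac12]$ from these zeros, then
\[
\log|g_n(\lm)|\ge-C\rho\,\alpha\tau^{-1/2}\log(\alpha/\delta).
\]
\end{lem}

\begin{proof}
Take $\sfY=\sfJ(\{k_j\},\{-\ii a_j\})$ and restrict all the matrices to $[0,n)$. Then $q_n=\det(\sfY-\ii\sfX)$, $h_n=\det(\sfY+\alpha\sfP)$ and $\Re\sfY\ge\Re k_{n-1}$. View $f=9^{-\rho}g_n$ as a function of $k=k_{n-1}$ in the half-plane $\Re k>0$. By Lemma~\ref{lem:LA}, $|f|\le1$, and $|f|\ge36^{-\rho}$ for $\Re k\ge k_*:=4\alpha$. Factoring out the Blaschke product over the zeros $\zeta$ of $f$, we get for $k>0$
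\[
-\log|f(k)|=H(k)-\frac12\sum_\zeta\log(1-y_\zeta(k)),\qquad y_\zeta(k)=\frac{4k\Re\zeta}{|k+\zeta|^2},
\]
with a harmonic $H\ge0$. Hence $H(k_*)+\sum y_\zeta(k_*)\le C\rho$. A zero with $\Re\zeta^2\ge\tau/2$ satisfies $\sqrt{\tau/2}\le\Re\zeta<k_*$ and $|\Im\zeta|\le\Re\zeta$. So $y_\zeta(k_*)\ge c\sqrt\tau/\alpha$, which bounds the number of such zeros.

The lower bound is clear for $k\ge k_*$. For $\sqrt\tau\le k\le k_*$ we have $y_\zeta(k)\le(k_*/k)y_\zeta(k_*)$ and, by Harnack's inequality, $H(k)\le(k_*/k)H(k_*)$. All the zeros satisfy $|k^2-\zeta^2|\ge\delta$, whence $1-y_\zeta(k)=|k-\zeta|^2/|k+\zeta|^2\ge c\delta^2\alpha^{-4}$. Thus $-\log(1-y_\zeta(k))\le Cy_\zeta(k)\log(\alpha/\delta)$, and it remains to sum over $\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
\emph{Step 1: the number of irregular cells.} Let $\lm\in\Delta_m$ and $q_mq_{m-1}\le0$ at $\lm$. If there is no jump below $m$, then $m=1$ by \eqref{eq:q}. Otherwise let $b$ be the largest jump with $b<m$. For $b<j<m$ the sign in \eqref{eq:q} is positive, so $q_jq_{j-1}>0$ would imply $q_{j+1}q_j>0$. Hence
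\begin{equation}\label{eq:alt}
q_jq_{j-1}\le0\qquad\text{for all }b<j\le m .
\end{equation}
If $\lm>\nu_b+\eps^2b$, then $k_j>2a_b$ for $j\le b$. By induction $q_{j+1}/q_j>a_b$ for these $j$, contrary to \eqref{eq:alt}. So $\lm\le\nu_b+\eps^2b$, and the first claim follows.

Put $\tau=\lceil C_1(\rho\Lambda\log\Lambda)^{1/2}\rceil$ with a large absolute $C_1$. We show that each jump $b$ accounts for $\cO(\tau)$ irregular cells. For $\tau>\Lambda$ this has just been proved. So let $\tau\le\Lambda$, $m>b+2\tau$, $n=b+\tau$ and $\alpha=\sqrt\Lambda$. For $b<j<n$ the sequences $q$ and $h$ obey the same recurrence, and therefore
\begin{equation}\label{eq:eta}
g_{j+1}-g_j=-\eta_j(g_j-g_{j-1}),\qquad \eta_j:=\frac{a_j^2}{K_jK_{j-1}}=\Big(1+\frac{k_jK_{j-1}}{a_j^2}\Big)^{-1}.
\end{equation}
Here $k_j\ge\sqrt\tau$ and $a_j\le\sqrt\Lambda$. Since $\max\{K_{j-1},K_j\}\ge a_j$, we get $\eta_j\eta_{j+1}\le(1+c\sqrt{\tau/\Lambda})^{-1}$. By \eqref{eq:alt},
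\[
|g_n(\lm)|\le|g_n-g_{n-1}|\le C\,9^\rho\exp(-c\tau^{3/2}\Lambda^{-1/2}).
\]
For large $C_1$ this is smaller than the lower bound of Lemma~\ref{lem:min} with $\delta=1/2$. So $\lm$ lies within $1/2$ of one of at most $C\rho(\Lambda/\tau)^{1/2}\le C\tau$ zeros of $g_n$. Summing over the jumps we obtain the second claim.

\emph{Step 2: zeros of a single $q_n$.} Let $n\ge2$ and now take $\alpha=(2+\eps^2n)^{1/2}$. Write $\lm=\nu_{n-1}+k^2$ and
\[
f(k):=\frac{q_n}{h_{n-1}}=\frac{kq_{n-1}\pm a_{n-1}^2q_{n-2}}{h_{n-1}} .
\]
This function is analytic in the rectangle $|\Re k|<2$, $|\Im k|<1/2$. There $|f|\le C9^\rho\alpha^2$, because $\Re K_{n-2}\ge\sqrt3/2$. The functions $q_{n-1},q_{n-2},h_{n-1}$ are even in $k$. Hence, for $k\in[\frac12,1]$,
\begin{equation}\label{eq:odd}
\max\{|f(k)|,|f(-k)|\}\ge\max\{k|q_{n-1}|,a_{n-1}^2|q_{n-2}|\}/h_{n-1}.
\end{equation}
Put $\tau=1$ if $\eps^2n<16$ and $\tau=\lceil\alpha\rceil$ otherwise. We claim that
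\begin{equation}\label{eq:back}
\max\{|f(k)|,|f(-k)|\}\ge e^{-C(\sqrt\alpha+\rho)}|g_{n-\tau}| .
\end{equation}
For $\tau=1$ this is contained in \eqref{eq:odd}. In the other case $\tau\le n/2$, and for $n-\tau\le j<n$ we have $a_j\asymp\alpha$ and $k_j\le C\sqrt\alpha$. Put
\[
u_j=\frac{q_j}{a_1\cdots a_j},\quad v_j=\frac{h_j}{a_1\cdots a_j},\quad U_j=\max\{|u_j|,|u_{j-1}|\},\quad V_j=\max\{v_j,v_{j-1}\}.
\]
The recurrences give
\[
U_j\le\frac{a_{j+1}}{a_j}\Big(1+\frac{k_j}{a_{j+1}}\Big)U_{j+1},\qquad V_{j+1}\le\Big(1+\frac{\tilde k_j}{a_{j+1}}\Big)V_j .
\]
Moreover, $\sum\tilde k_j/a_{j+1}\le C(\sqrt\alpha+\rho)$ over our range, and $V_{n-\tau}\le C\alpha v_{n-\tau}$. Thus $U_{n-1}/v_{n-1}\ge e^{-C(\sqrt\alpha+\rho)}|g_{n-\tau}|$. The right-hand side of \eqref{eq:odd} is at least $cU_{n-1}/v_{n-1}$, which proves \eqref{eq:back}.

Apply Lemma~\ref{lem:min} to $g_{n-\tau}$. There are $\cO(\rho\alpha)$ zeros to avoid, so some $k\in[\frac12,1]$ is admissible with $\delta=c/(\rho\alpha)$. For this $k$ the left-hand side of \eqref{eq:back} is at least $\exp(-C\rho\sqrt\alpha\log(2\rho\alpha))$. By Jensen's inequality, transferred to the rectangle by a conformal map, $f$ has at most $C\rho\sqrt\alpha\log(2\rho\alpha)$ zeros on $[0,\sqrt2]$.

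A zero of $q_n$ on $[\nu_{n-1},\nu_{n+1}]$ makes $\Delta_n$ or $\Delta_{n+1}$ irregular, and then $\alpha^2\le C\Lambda$ by Step~1. Multiplying the bounds of the two steps, and using $\log(\rho\Lambda)\le C\sqrt\rho\log\Lambda$, we get the estimate of $\fz$.
\end{proof}

Together with \eqref{eq:cut} this proves Theorem~\ref{thm:crit}\,(i).

\section{Counting the resonances}\label{sec:count}

For $x>0$ and $\lm\ge0$ let $\theta(x,\lm)$ be $\pi/2$ if $x\le\lm$, be $0$ if $x\ge\omega^2\lm$, and be the solution of $\lm=\gamma(\theta)x$ in between. We have
\begin{equation}\label{eq:omega}
\frac1\pi\int_0^{\pi/2}\frac{\dd\theta}{\gamma(\theta)}=\frac\omega2,\qquad\frac1\pi\int_0^\infty\theta(x,\lm)\dd x=\frac{\omega\lm}2 .
\end{equation}
The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:osc}
Let $0\le\lm\le\nu_{n_1}$, $n_1<n_2\le T+1$ and $\cL:=\omega^2(2+\eps^2\lm)$. Then
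\[
\pi\kappa\big(\sfL_\varnothing(\lm)|_{[n_1,n_2)}\big)=\int_{n_1}^{n_2}\theta(x,\lm)\dd x+\cO(\log\cL).
\]
\end{lem}

Put $\s(x)=\s_{\lfloor x\rfloor}$. Let $s(\lm)$ be the sign of $\Phi_E(\lm)$ for $\lm>\nu_0$, and $s(\lm)=0$ for $\lm\le\nu_0$. Define a measure $\mu$ by
\begin{equation}\label{eq:mu}
\int\varphi\dd\mu:=\frac1\pi\int_0^{\pi/2}\int_0^\infty\varphi(\gamma x)\big[1-\s(x)s(\gamma x)\big]\dd x\dd\theta .
\end{equation}
By Proposition~\ref{prop:flux} it is supported in $[0,\nu_N+\eps^2N]$.

\begin{prop}\label{prop:count}
Let $E\ne\varnothing$ be finite and $\eps\in(0,1)$. For every real polynomial $\varphi$,
\[
\bigg|\sum_{\lm\in\cR_E(\eps)}\varphi(\lm/N)-\int\varphi(\lm/N)\dd\mu(\lm)\bigg|\le C_\varphi\,\rho\,\fz\log(\omega\Lambda).
\]
\end{prop}

\begin{proof}
We work in the disc $|\lm|\le R$ from \eqref{eq:far}, take $T>\omega^2R$, and put $\ell=\log(\omega\Lambda)$. Note that $\log\cL\le C\ell$ for $0\le\lm\le R$.

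\emph{Step 1: the argument of $D_E$ on the cut.} Let $I\subset(\nu_0,R]$ be an interval on which $s=\pm1$ is constant, and let $\lm\in I\cap(\nu_{m-1},\nu_m]$. The ratios $\zeta_n=P_{n+1}/P_n$ satisfy
\[
\zeta_{m-1}=\ii p_m/p_{m-1},\qquad\zeta_n=(\sfL_E)_{nn}-a_n^2/\zeta_{n-1},\quad m\le n\le T .
\]
These diagonal entries are real, so $s\Im\zeta_n>0$ for all $n\ge m-1$. Set
\[
\psi(\lm):=\frac{s\pi m}2+\sum_{n=m}^T\operatorname{Arg}\zeta_n ,
\]
with the principal value of the argument. At $\lm=\nu_m$ we have $\operatorname{Arg}\zeta_m=s\pi/2$, so $\psi$ is continuous on $I$. Since $D_E=\ii^mp_m\prod_{n\ge m}\zeta_n$, the function $e^{-\ii\psi}D_E$ is real and non-zero. Hence $\arg D_E-\psi$ is constant on $I$.

Now regard $w=-a_m^2/\zeta_{m-1}$ as a free parameter in the half-plane $s\Im w>0$. The sum in $\psi$ is a continuous branch of $\arg(F_m+wF_{m+1})$, so it varies by at most $\pi$. Let $w$ tend to a real number for which no $\zeta_n$ vanishes. The sum then tends to $s\pi$ times the number of negative $\zeta_n$. By Sylvester's law of inertia, this is the number of negative eigenvalues of a rank-one perturbation of $\sfL_E|_{[m,T]}$. Therefore
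\[
\psi=s\pi\big(\tfrac m2+\kappa(\sfL_E|_{[m,T]})\big)+\cO(1).
\]

\emph{Step 2: the inertia.} Deleting the off-diagonal entries at the jumps changes $\kappa$ by $\cO(\rho)$. On a block where $\s_n=-1$ the matrix $\sfL_E$ is unitarily equivalent to $-\sfL_\varnothing$, whose eigenvalues are simple. Applying Lemma~\ref{lem:osc} to each block we obtain
\[
\kappa(\sfL_E|_{[m,T]})=|E\cap[m,\infty)|+\frac1\pi\int_m^\infty\s(x)\theta(x,\lm)\dd x+\cO(\rho\ell).
\]
Moreover, $\frac1\pi\int_0^m\s\theta\dd x=\frac m2-|E\cap[0,m)|+\cO(1)$. Hence, on $I$,
\[
\arg D_E(\lm)=\mathrm{const}+s\int_0^\infty\s(x)\theta(x,\lm)\dd x+\cO(\rho\ell).
\]
The same holds for $D_\varnothing$ on the whole of $(\nu_0,R]$, with $s=\s=1$ and the error $\cO(\ell)$.

\emph{Step 3: zeros on the cut.} Suppose that $D_E$ vanishes at a point of $[\nu_{m-1},\nu_m)$. By \eqref{eq:cut}, either $p_m=F_{m+1}=0\ne F_m$ or $p_{m-1}=F_m=0\ne F_{m+1}$ there. The four functions are real-analytic in $k_{m-1}$. So the order of the zero of $D_E$ does not exceed that of $p_m$ or $p_{m-1}$, respectively. The orders of all such zeros thus add up to $\cO(\fz)$. At $\nu_0$, both $D_E$ and $D_\varnothing$ vanish at most to the first order in $r_0$.

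Let $\pi\xi(\lm)$ be the argument of $d_E$, continued along the lower edge of the cut with infinitesimal detours into $\dC_-$ around these zeros. The detours contribute $\cO(\fz)$ in total, and the flux has at most $\fz$ zeros. Summing the result of Step~2 over the intervals between them, and substituting $\lm=\gamma(\theta)x$, we get
\begin{equation}\label{eq:xi}
\xi(\lm)-\xi(R)=\mu((\lm,\infty))+\cO(\rho\fz\ell),\qquad\nu_0<\lm\le R .
\end{equation}

\emph{Step 4: the argument principle.} Put $\varphi_N(\lm)=\varphi(\lm/N)$ and integrate $\varphi_N\dd\log d_E$ over the boundary of the disc slit along $[\nu_0,R]$. By \eqref{eq:far} and integration by parts, the circle contributes $\cO_\varphi(\rho)$. The two edges are related by $d_E(\overline\lm)=\overline{d_E(\lm)}$. Hence
\[
\sum_{\cR_E(\eps)}\varphi_N-\sum_{\cR_\varnothing(\eps)}\varphi_N=-\int_{\nu_0}^R\varphi_N\dd\xi+\cO_\varphi(\rho)=\int_{\nu_0}^\infty\varphi_N\dd\mu+\cO_\varphi(\rho\fz\ell),
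\]
where the last step uses \eqref{eq:xi} and integration by parts.

By \eqref{eq:diss} the zeros of $D_\varnothing$ are real, $\sfL_\varnothing(0)>0$, and $\sfL_\varnothing'(\lm)<0$ for $\lm<\nu_0$. So for $\lm\le\nu_0$ the number of zeros of $D_\varnothing$ in $(0,\lm)$ is $\kappa(\sfL_\varnothing(\lm))$. By Lemma~\ref{lem:osc} and \eqref{eq:omega} it equals $\omega\lm/2+\cO(\ell)=\mu((0,\lm))+\cO(\ell)$. One more integration by parts completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Replacing $s$ by $\s$ in \eqref{eq:mu} we obtain $\mu_E$. The functions $s$ and $\s$ differ only on $(0,\nu_0]$, on irregular cells, and on the cells $\Delta_b$ with $b$ a jump. By \eqref{eq:omega} and Proposition~\ref{prop:flux}, the total variation of $\mu-\mu_E$ is at most $C\omega\rho^{3/2}(\Lambda\log\Lambda)^{1/2}$. Now (i) follows from Proposition~\ref{prop:count} with $\varphi=1$, the bound on $\fz$, and $\log(\omega\Lambda)\le C\omega\log\Lambda$.

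The same argument gives (ii) for polynomials. Given a continuous $\varphi$ and $\delta>0$, Weierstrass' theorem provides a polynomial $\tilde\varphi$ with
\begin{equation}\label{eq:approx}
|\varphi(z)-\tilde\varphi(z)|\le\delta+C_{\varphi,\delta}|\Im z|\qquad\text{for }|z|\le C_0 .
\end{equation}
Both $\cN_E$ and the mass of $\mu_E$ are $\cO(\omega N)$ for large $N$, and $\sum|\Im\lm|/N\le C\rho$ by Theorem~\ref{thm:loc}\,(i). Hence (ii) holds for $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}\,{\rm(ii)}]
Write $1-\s s=(1-s)+s(1-\s)$ in \eqref{eq:mu}. By \eqref{eq:omega},
\begin{equation}\label{eq:split}
\int\varphi\dd\mu=\frac\omega2\int_0^\infty\varphi\,(1-s)\dd\lm+\frac2\pi\int_0^{\pi/2}\int_{\widehat E}\varphi(\gamma x)s(\gamma x)\dd x\dd\theta .
\end{equation}
The last term is bounded as $\eps\to1-$. At $\eps=1$ the flux has finitely many zeros, so $s$ converges almost everywhere to its value at $\eps=1$. Since $\fz$ stays bounded, the error in Proposition~\ref{prop:count} is $o(\omega)$. This proves the claim for polynomials. The general case follows from \eqref{eq:approx} and Theorem~\ref{thm:loc}\,(i).
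\end{proof}

\section{Sheets adjacent to the physical one}\label{sec:adj}

Let $E=E_N$. In this section $h_j$, $g_j$, $K_j$ and $\eta_j$ are taken with $\alpha=0$, so that $K_0=k_0$ and $K_j=k_j+a_j^2/K_{j-1}$. For $n>N$ and $\lm>\nu_{n-1}$ define also
\[
G_{n-1}=k_{n-1},\qquad G_j=k_j+a_{j+1}^2/G_{j+1}.
\]
Expanding the tridiagonal determinant $q_n$ at the jump, we see that $q_n$ is a positive multiple of $K_{N-1}G_N-a_N^2$. Put $c_j=(k_j/k_{j-1})^{1/2}$ for $1\le j<n$. These numbers decrease in $j$, because $k_j^2\ge k_{j-1}k_{j+1}$.

\begin{lem}\label{lem:cf}
For $1\le j<n$ we have $K_{j-1}>a_jc_j$, and $G_j>a_j/c_j$ if $n-j$ is even. Moreover, $\partial_\lm K_{j-1}\ge0$, and $\partial_\lm G_j>0$ if $n-j$ is odd.
\end{lem}

\begin{proof}
We use the inequality $y+a^2/y\ge2a$ and the strict concavity of $j\mapsto a_j$. First, $K_0\ge1>a_1c_1$. For $j\ge2$, induction gives $a_{j-2}^2/K_{j-3}\le a_{j-2}/c_j$; this term is absent if $j=2$. With $x=c_jk_{j-2}$ we have $k_{j-1}\ge c_jx$, and so
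\[
K_{j-1}\ge c_j\Big(x+\frac{a_{j-1}^2}{x+a_{j-2}}\Big)\ge c_j(2a_{j-1}-a_{j-2})>c_ja_j .
\]
Similarly, for even $n-j$, downward induction gives $a_{j+2}^2/G_{j+2}\le a_{j+2}c_j$; this term is absent if $j=n-2$. With $x=k_{j+1}/c_j$ we have $k_j\ge x/c_j$, and so
\[
c_jG_j\ge x+\frac{a_{j+1}^2}{x+a_{j+2}}\ge2a_{j+1}-a_{j+2}>a_j .
\]
Next, $k_{j-1}'=c_j^2k_j'$. The identity $K_j'=k_j'-(a_j/K_{j-1})^2K_{j-1}'$ therefore yields $0\le K_j'\le k_j'$ by induction. Finally, $G_{n-1}'>0$. If $n-j$ is odd and $G_{j+2}'>0$, then $G_{j+1}'\le k_{j+1}'$, whence $G_j'>k_j'-c_{j+1}^2k_{j+1}'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adj}\,{\rm(i)}]
For $n\le N$ the function $q_n$ is positive on $[\nu_{n-1},\infty)$, except that $q_1(\nu_0)=0$. So $\Phi_E<0$ on $(\nu_0,\nu_N]$. If $n-N\ge2$ is even, then $K_{N-1}G_N>a_N^2$ by Lemma~\ref{lem:cf}. Thus $q_n>0$ for $\lm>\nu_{n-1}$, and also at $\lm=\nu_{n-1}$, where $q_n=a_{n-1}^2q_{n-2}$.

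Consequently, for odd $n-N$ the flux has on $(\nu_{n-1},\nu_{n+1}]$ the sign of $K_{N-1}G_N-a_N^2$. By Lemma~\ref{lem:cf} this function has a positive derivative. The pieces for $n=N+1,N+3,\dots$ join to a continuous function on $(\nu_N,\infty)$. It starts at $-a_N^2$ and is eventually positive by Proposition~\ref{prop:flux}. So it has a unique zero $\lm_N^*$, which is a simple zero of the corresponding $q_n$. If $\lm_N^*=\nu_{n+1}$, it is also a zero of $q_{n+2}=k_{n+1}q_{n+1}+a_{n+1}^2q_n$, simple in $k_{n+1}$. Hence $\fz\le3$.

Now apply Proposition~\ref{prop:count} and \eqref{eq:split} with $\varphi=1$. The two terms in \eqref{eq:split} equal $\omega(\lm_N^*-\frac14)$ and $-N+\cO(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adj}\,{\rm(ii)}]
Put $a=a_N\to\infty$ and $t_*=(a\log a)^{2/3}\sim(\frac1{16}\Lambda\log^2\Lambda)^{1/3}$. Let $t\in[t_*/2,2t_*]$ be an odd integer, $n=N+t$ and $\lm=\nu_n$, so that $k_j=\sqrt{n-j}$. By the previous proof, $g_n$ has the sign of $\nu_n-\lm_N^*$.

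We have $\eta_j=1-k_j/K_j$, $g_N=1$ and $g_{N+1}=1-2\eta_N$, and \eqref{eq:eta} holds for $N<j<n$. Put $\Pi_j=\eta_N\cdots\eta_{j-1}$ and $w_j=\Pi_j-\Pi_{j+1}=\Pi_jk_j/K_j$. Then
\[
g_n=1+2\sum_{j=N+1}^n(-1)^{j-N}\Pi_j=S-\Pi_n,\qquad S:=\sum_{j=N}^{n-1}(-1)^{j-N}w_j .
\]
Let $N-t\le j<n$. Since $N\ge4a^2$, we have $a_j=a+\cO(t/a)$. Lemma~\ref{lem:cf} and the recurrence for $K_j$ give $K_j\asymp a$ and $K_j=a+\cO(k_j+ak_j^{-2})$. It follows that
\begin{equation}\label{eq:Pi}
\log\Pi_n=-\frac{2t^{3/2}}{3a}+o(1),\qquad\Pi_j=o(1)\ \text{ for }j\ge N+t/2 .
\end{equation}

Next, $K_j-K_{j-1}=-\eta_{j-1}(K_{j-1}-K_{j-2})+\cO(1/k_j)$, and $\eta_i\le1-ck_i/a$. We iterate this from $j=N-t+1$, where the difference is $\cO(\sqrt t)$. Since $t^{3/2}/a\to\infty$, we obtain $K_j-K_{j-1}=o(\sqrt t)+\cO(ak_j^{-2})$ for $N\le j<n$. As $w_{j+1}/w_j=\eta_jk_{j+1}K_j/(k_jK_{j+1})$, this gives
\[
w_j-w_{j+1}=w_j\big[k_j/K_j+o(\sqrt t/a)+\cO(k_j^{-2})\big].
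\]
We sum this over even $j-N$. Here $\sum w_j\le1$ and $w_{n-1}=\cO(1/a)$. Splitting the sum at $N+t/2$ and using \eqref{eq:Pi}, we get $\sum w_jk_j^{-2}\le2/t+o(\sqrt t/a)=o(\sqrt t/a)$. Moreover, $w_j\asymp\sqrt t/a$ for $j\le N+a/\sqrt t$. Therefore $S\asymp\sqrt t/a=a^{-2/3+o(1)}$.

On the other hand, $\Pi_n=a^{-\frac23(t/t_*)^{3/2}+o(1)}$ by \eqref{eq:Pi}. So for each fixed $\delta>0$ and large $a$ we have $g_n<0$ if $t\le(1-\delta)t_*$ and $g_n>0$ if $t\ge(1+\delta)t_*$. Thus $\lm_N^*-N\sim t_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adj}\,{\rm(iii)}]
The function $\lm_N^*(\eps)$ is continuous and bounded. It hits a threshold only for finitely many $\eps$, since $q_n(\nu_n)$ and $q_n(\nu_{n+1})$ are non-zero polynomials in $\eps$. So for $\eps$ near $1$ it stays inside one cell, depends analytically on $\eps$, and is a simple zero of a fixed $p_n$.

By \eqref{eq:cut}, on this cell $D_E$ is a constant multiple of $Ap_n+\ii BF_{n+1}$. Here $A$ and $B$ are real-analytic and do not vanish at common zeros of $p_n$ and $F_{n+1}$. Thus $\lm_N^*$ is a zero of $D_E$ exactly when $F_{n+1}(\lm_N^*)=0$. By Lemma~\ref{lem:osc} and \eqref{eq:omega}, $\kappa(\sfL_E(\lm_N^*)|_{[n+1,T]})\to\infty$ as $\eps\to1-$. The eigenvalues of this matrix are simple, so its determinant $F_{n+1}(\lm_N^*(\eps))$ changes sign along a sequence $\eps_j\to1-$.

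At $(\eps_j,\lm_N^*(\eps_j))$ the $\lm$-derivative of $Ap_n+\ii BF_{n+1}$ has the non-zero real part $Ap_n'$. Hence the continuation of $D_E$ across the cell has a simple zero $z(\eps)$ nearby, and $\Im z(\eps)=(b_j+o(1))F_{n+1}(\lm_N^*(\eps))$ as $\eps\to\eps_j$, with a real $b_j\ne0$. This zero crosses the cut.
\end{proof}

\appendix
\section{Proof of the oscillation lemma}\label{app}

Removing a bounded number of indices or off-diagonal entries changes both sides in Lemma~\ref{lem:osc} by $\cO(1)$. So we may assume that $n_1\ge\lm+2$ and $n_2\le T$. Multiplication by $\diag(r_n^{-1/2})$ on both sides preserves $\kappa$ and produces $\sfJ(\{1\},\{b_n\})$ with
\[
(2b_n)^4=\frac{\eps^4n^2}{y^2-1/4},\qquad y=n-\lm .
\]
Since $y\le n$, we have $(b_n/b_{n+1})^4\ge1+cy^{-3}$. In particular, $b_n$ decreases. Also, $2b_n>1$ implies $y<\cL$.

Put $\vartheta_n=\arccos\min\{1,1/(2b_n)\}$. Then $\cos\vartheta_n-\cos\theta(n,\lm)=\cO(y^{-2})$, so $\vartheta_n-\theta(n,\lm)=\cO(1/y)$. Both angles vanish for $y\ge\cL$. As $\theta$ is monotone in $x$,
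\[
\sum_{n_1<n<n_2}\vartheta_n=\int_{n_1}^{n_2}\theta(x,\lm)\dd x+\cO(\log\cL).
\]
The part of the matrix where $2b_n\le1$ is non-negative and can be discarded. After deleting one more index we have $c\cL^{-3/2}\le\tan\vartheta_n\le C\cL$.

Let $A_n$ be the principal minor formed by the indices $n_1\le j<n$. Then $A_{n+1}=A_n-b_n^2A_{n-1}$, and by Sturm's theorem $\kappa$ is the number of sign changes in $\{A_n\}$. Introduce the Pr\"ufer angle $\phi$ by
\[
(A_{n-1},\,2A_n-A_{n-1})=\varrho\,(\sin\phi,\ \tan\vartheta_n\cos\phi),\qquad\varrho>0 .
\]
The recurrence and the relation $2b_n\cos\vartheta_n=1$ give
\[
(A_n,\,2A_{n+1}-A_n)=\varrho b_n\big(\sin(\phi+\vartheta_n),\ \tan\vartheta_n\cos(\phi+\vartheta_n)\big).
\]
Replacing $\tan\vartheta_n$ by $\tan\vartheta_{n+1}$ moves the angle within its quadrant by at most $\frac12\log(\tan\vartheta_n/\tan\vartheta_{n+1})$. These corrections telescope to $\cO(\log\cL)$. The sign of $A_n$ changes exactly when the angle passes a multiple of $\pi$. Hence $\pi\kappa=\sum\vartheta_n+\cO(\log\cL)$, and the lemma follows. \qed

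\begin{thebibliography}{ELT17}

\bibitem[C04]{C04} T.~Christiansen, Asymptotics for a resonance-counting function for potential scattering on cylinders, \emph{J. Funct. Anal.} \textbf{216} (2004), 172--190.

\bibitem[E20]{E20} P.~Exner, Schr\"odinger operators with a switching effect, arXiv:2002.02136.

\bibitem[ELT16]{ELT16} P.~Exner, V.~Lotoreichik, M.~Tater, On resonances and bound states of Smilansky Hamiltonian, \emph{Nanosystems: Phys. Chem. Math.} \textbf{7} (2016), 789--802; arXiv:1607.00540.

\bibitem[ELT17]{ELT17} P.~Exner, V.~Lotoreichik, M.~Tater, Spectral and resonance properties of the Smilansky Hamiltonian, \emph{Phys. Lett. A} \textbf{381} (2017), 756--761; arXiv:1610.02868.

\bibitem[NS06]{NS06} S.~Naboko, M.~Solomyak, On the absolutely continuous spectrum in a model of an irreversible quantum graph, \emph{Proc. London Math. Soc.} \textbf{92} (2006), 251--272.

\bibitem[Sm04]{Sm04} U.~Smilansky, Irreversible quantum graphs, \emph{Waves Random Media} \textbf{14} (2004), S143--S153.

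\bibitem[S04]{S04} M.~Solomyak, On the discrete spectrum of a family of differential operators, \emph{Funct. Anal. Appl.} \textbf{38} (2004), 217--223.

\bibitem[T00]{T00} G.~Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., Providence, 2000.

\end{thebibliography}

\end{document}
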